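\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\cn}{\check{\mathfrak n}}
\newcommand{\ch}{\check{\mathfrak h}}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sS}{\mathsf S}
\newcommand{\sI}{\mathsf I}
\newcommand{\Mbar}{\overline M}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}
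\newcommand{\QDM}{\operatorname{QDM}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Mirror 3d Branes for Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Leung proposed that 3d mirror symmetry is a transform of branes which makes their intersections 2d mirror to each other. We prove this at the level of quantum $D$-modules for the pair $T^*(G/B)$, $T^*(\check G/\check B)$, for every semisimple group $G$. Each smooth projective variety over $G/B$ determines a module over the enveloping algebra of the Langlands dual Lie algebra. Its Whittaker coinvariants are the quantum $D$-module of the variety. The tensor product of two such modules computes the ambient quantum $D$-module of the fibre product.
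\end{abstract}
\maketitle

\section*{Introduction}

A 3d $\mathcal N=4$ theory with complex symplectic target $X$ has an A-twist and a B-twist. 3d mirror symmetry \cite{IS} pairs $X$ with a space $X^!$ so that the two twists are exchanged. The basic non-Abelian pair, due to Gaiotto and Witten \cite{GW}, is
\[
X=T^*(G/B),\qquad X^!=T^*(\check G/\check B),
\]
where $\check G$ is the Langlands dual of a semisimple group $G$.

Chan and Leung \cite{CL} approach this duality through boundary conditions. For them a 3d brane is a K\"ahler manifold $Y$ with a holomorphic map to a complex Lagrangian of $X$. They predict that it has a mirror brane in $X^!$, and that the A-model of an intersection of branes is the B-model of the intersection of their mirrors. They construct mirror branes when $X$ is hypertoric. For gauge theories, mirror Lagrangians of varieties that are proper over the matter representation are constructed in \cite{CCL}, following Teleman \cite{Tel}. Neither construction applies to a general morphism $Y\to G/B$.

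In this article we treat all such morphisms from smooth projective varieties, with no positivity assumption. Let $U=U_\hbar(\cg)$ be the asymptotic enveloping algebra of the dual Lie algebra. Its central quotients quantize the ring of functions on $X^!$. We prove the following.
\begin{enumerate}[I)]
\item Every $Y\to G/B$ has a mirror brane, which is a $U$-module $\cM_Y$.
\item This transform exchanges K\"ahler and equivariant parameters.
\item Fibre products of branes correspond to tensor products over $U$.
\end{enumerate}

\subsubsection*{Explanations for I)}
Gromov--Witten theory weights a curve of degree $d$ in $G/B$ by a monomial $q^d$. We replace the monomial by an element of weight $d$ of the noncommutative algebra $U^+=U_\hbar(\cn)$, where $\cn\subset\cg$ is the positive nilpotent subalgebra.

\begin{thm*}[See Theorem \ref{A} for the precise version]
The Gromov--Witten classes of $Y$ define an action of $U$ on a completion $\cM_Y$ of $U^+\otimes H^*(Y)$. The Whittaker coinvariants of $\cM_Y$ are the big quantum $D$-module of $Y$.
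\end{thm*}

The classical limit of $\cM_Y$ is a family of Lagrangians in the nilpotent cone of $\cg$, which is the affinization of $X^!$ (Corollary \ref{Lag}).

\subsubsection*{Explanations for II)}
Changing the K\"ahler class of $Y$ by a class from $G/B$ moves $\cM_Y$ by the maximal torus of $\check G$. Equivariant parameters of $Y$ become the central character of $\cM_Y$ (Theorem \ref{C}).

\subsubsection*{Explanations for III)}
This is the closed string form of the main prediction of \cite{CL}.

\begin{thm*}[See Theorem \ref{B} for the precise version]
Let $W=Y_1\times_{G/B}Y_2$ be a transverse fibre product. After a mirror map, the Shapovalov form maps $\cM_{Y_1}\widehat\otimes_U\cM_{Y_2}$ onto the ambient quantum $D$-module of $W$. If $Y_1\to G/B$ is smooth, it is an isomorphism onto the whole quantum $D$-module of $W$.
\end{thm*}

The proof also gives a mirror theorem for fibre products over any $G/P$ (Theorem \ref{P}). All our results concern genus zero invariants and are formal in the Novikov variables. We do not prove the predicted equivalences of Fukaya categories or of 2-categories.

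\subsection*{Organization of the paper}
Section \ref{s1} contains the statements, examples and related works. In Section \ref{s2} we split the cohomology of graph spaces compatibly with factorization, and use the splitting to refine the $J$-function. Sections \ref{s3}, \ref{s4} and \ref{s5} prove I), II) and III). Two facts on stable maps are proved in the appendix.

\section{3d mirror symmetry for flag varieties}\label{s1}

\subsection{Quantum $D$-modules, a review}
Cohomology has complex coefficients, and Koszul signs are suppressed. Let $G$ be simply connected and semisimple, and let $K\subset G$ be a connected reductive subgroup, possibly trivial. We write $H_K=H_K^*(\mathrm{pt})$. The subscript $\loc$ means that homogeneous polynomials monic in $\hbar$ are inverted. A bar denotes the substitution $\hbar\mapsto-\hbar$.

Let $Y$ be a smooth projective $K$-variety. Let $Q^\beta$ be its Novikov variables and $t$ a formal point of $H_K^*(Y)$. Its $J$-function is
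\[
J_Y(t)=1+\frac t\hbar+\sum_{n,\beta}\frac{Q^\beta}{n!}\,\ev_{\bullet*}\frac{\prod_{i=1}^n\ev_i^*t\cap[\Mbar_{0,n+1}(Y,\beta)]^{\vir}}{\hbar(\hbar-\psi_\bullet)},
\]
where $\bullet$ is the last marking. The quantum $D$-module $\QDM(Y)$ is the span over $H_K[\hbar][[Q,t]]$ of the series $\hbar\partial_yJ_Y$, for $y\in H_K^*(Y)$. It carries the operators $\hbar\partial_y$ and
\[
\nabla_D=D+\hbar\la D,Q\partial_Q\ra,\qquad D\in H_K^2(Y).
\]
In the basis $\hbar\partial_yJ_Y$ they form the Dubrovin connection. For an even class $\tau$ with $\tau\equiv0$ mod $Q$, we write $\QDM(Y)_\tau$ for the specialization at $t=\tau$. Givental's cone is ruled by the spaces $\hbar\QDM(Y)_\tau$, up to the sign convention for $\hbar$ \cite{Giv2}.

\subsection{Branes and their mirrors}
Let $M=G/B$. We identify the Cartan subalgebra $\ch$ of $\cg$ with $H_G^2(M)$, and the root lattice of $\cg$ with $H_2(M,\mathbb Z)$. The simple root $\alpha_i$ is the class of a fibre of the $\PP^1$-bundle $M\to G/P_i$. The coroot $h_i$ is the first Chern class of its relative tangent bundle. Put
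\[
S_0=H_G^*(M)=\Sym\ch,\qquad S=S_0[\hbar].
\]
The algebra $U$ is generated over $\C[\hbar]$ by $\cg$, with relations $xy-yx=\hbar[x,y]$. Let $e_i,f_i$ be Chevalley generators. Let $\sigma$ be the anti-involution that fixes $\ch$ and exchanges $e_i$ with $-f_i$. Let $\chi:\cn\to\C$ be the character with $\chi(e_i)=1$ for all $i$.

In Section \ref{s2} we define a free $S$-module $V=\bigoplus_dV_d$, from the intersection cohomology of quasimap spaces, with a pairing $\la\,,\ra$. For each $K$-equivariant morphism $\pi:Y\to M$ we then define a refined $J$-function and its derivatives,
\[
\sJ_Y,\quad \sS_Y(y)=\hbar\partial_y\sJ_Y\quad\in\quad\mathcal V_Y=(H_K^*(Y)\otimes_{S_0}V)_\loc[[Q,t]].
\]
In Section \ref{s3} we identify $V_\loc$ with the universal Verma module of $U$, and the pairing with its Shapovalov form.

\begin{df}
The \emph{mirror brane} $\cM_Y\subset\mathcal V_Y$ is the image of the map
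\[
\Phi:(U^+\otimes H_K^*(Y))[[Q,t]]\to\mathcal V_Y,\qquad u\otimes y\mapsto u\,\sS_Y(y).
\]
\end{df}

\begin{thm}\label{A}
Let $Y$ be smooth and projective, and let $\pi:Y\to G/B$ be $K$-equivariant. Then
\begin{enumerate}
\item $\Phi$ is injective, and $\sJ_Y\in\cM_Y$;
\item $\cM_Y$ is stable under $U$, and under the operators $\hbar\partial_y$ and $\nabla_D$, which commute with $U$;
\item there is an isomorphism, compatible with $\hbar\partial_y$ and $\nabla_D$,
\[
\cM_Y\Big/\sum_{x\in\cn}(x-\chi(x))\cM_Y\;\cong\;\QDM(Y).
\]
\end{enumerate}
\end{thm}

Now let $K$ be trivial and set $t=0$. Let $\pi_i:Y_i\to M$, $i=1,2$, be transverse. By Kleiman's theorem this holds after translating $\pi_2$ by a general element of $G$. Put $W=Y_1\times_MY_2$, and use the Novikov variables of $Y_1\times Y_2$ for $W$. Let $H_\amb\subset H^*(W)$ be the image of $H^*(Y_1\times Y_2)$. Let $\QDM_\amb(W)_\tau$ be the span of the $\hbar\partial_yJ_W(\tau)$ with $y\in H_\amb$.

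The pairing on $V$ and the cup product on $W$ give a pairing $\la\,,\ra$ between $\mathcal V_{Y_1}$ and $\mathcal V_{Y_2}$, with values in $H_\amb[\hbar^{\pm1}][[Q]]$. We make $\cM_{Y_1}$ a right module by $\sigma$, and complete tensor products in $Q$.

\begin{thm}\label{B}
There is an even class $\tau\in H_\amb[[Q]]$, with $\tau\equiv0$ mod $Q$, such that the pairing induces a surjection
\[
\cM_{Y_1}\widehat\otimes_U\cM_{Y_2}\longrightarrow\QDM_\amb(W)_\tau
\]
commuting with the operators $\nabla_D$. It is an isomorphism whenever the map $H^*(Y_1)\otimes_{H^*(M)}H^*(Y_2)\to H^*(W)$ is injective. If $\pi_1$ is smooth, then
\[
\cM_{Y_1}\widehat\otimes_U\cM_{Y_2}\cong\QDM(W)_\tau.
\]
\end{thm}

The module $V$, its pairing and the series $\sJ_Y$ are defined for every $M=G/P$, with $S_0=H_G^*(G/P)$.

\begin{thm}\label{P}
Let $M=G/P$ and let $\pi_1,\pi_2$ be transverse. There is a class $\tau$ as above such that the series $\la\sS_{Y_1}(y),\sS_{Y_2}(y')\ra$ span $\QDM_\amb(W)_\tau$. Moreover $\hbar\la\sJ_{Y_1},\sJ_{Y_2}\ra$ lies on the Givental cone of $W$.
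\end{thm}

\subsection{Examples}
We keep $K$ trivial and $t=0$. Each $V_d$ contains a unit class $1_d$, and we will see that $f_i1_d=-1_{d-\alpha_i}$.

\begin{exmp}
Let $Y=P/B$ be a fibre of $G/B\to G/P$. Then $\sJ_Y=\sum_dQ^d1_d$, summed over the effective classes of the fibre. This vector generates $\cM_Y$. It satisfies $f_i\sJ_Y=-Q^{\alpha_i}\sJ_Y$ if $\alpha_i$ is a fibre class, and $f_i\sJ_Y=0$ otherwise. Thus a point is mirror to a Verma module, and $G/B$ is mirror to a Whittaker module. In the latter case, Theorem \ref{A}(3) is the description of $\QDM(G/B)$ by the Toda lattice of $\cg$ \cite{Kim,Bra}.
\end{exmp}

\begin{exmp}
Take $Y_2$ to be a general point. By Theorem \ref{B}, the tensor product of $\cM_Y$ with a Verma module maps onto the ambient quantum $D$-module of a general fibre of $\pi$. This is a non-Abelian form of the restriction to strata in \cite{CL}.
\end{exmp}

\begin{exmp}
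For $G=SL_2$, each $V_d$ has rank one and $\la1_d,1_d\ra=\prod_{k=1}^d(H+k\hbar)^{-2}$, where $H$ is the point class of $\PP^1$. Writing $J_Y=\sum Q^\beta J_{Y,\beta}$, we get
\[
\la\sJ_{Y_1},\sJ_{Y_2}\ra=\sum_{\pi_{1*}\beta_1=\pi_{2*}\beta_2=d}Q^{\beta_1}Q^{\beta_2}J_{Y_1,\beta_1}J_{Y_2,\beta_2}\prod_{k=1}^d(H+k\hbar)^2 .
\]
For two rational elliptic surfaces, $W$ is a Schoen threefold. In higher rank, the rank of $V_d$ is the Kostant partition function of $d$, and $J_Y$ records only one coordinate of $\sJ_Y$.
\end{exmp}

\subsection{Related works}
Mirror branes for gauge theories are studied in \cite{Tel,CL2,CCL}, and 2-categorical mirror symmetry for Abelian theories in \cite{GHM}.

The closest work to Theorem \ref{A} is that of Braverman \cite{Bra}, which contains the case $Y=G/B$. He identifies the localized intersection cohomology of based quasimap spaces with the universal Verma module, building on the action of $\cg$ found in \cite{FFKM}. We need an integral and global form of this result, and prove it in Section \ref{s3.1}.

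Polynomiality of graph space integrals is Givental's method \cite{Giv1}. The splitting in Section \ref{s2} is Deligne's \cite{Del3}. Section \ref{s5} is modelled on quasimap wall-crossing \cite{CK}. It uses Behrend's product formula \cite{Beh} over a convex base, as was done for root stacks in \cite{BNTY}. Hadamard products of $I$-functions and periods appear for joins in \cite{Ino}, and for Tyurin degenerations in \cite{DKY}.

\section{Stable maps and quasimaps}\label{s2}

In this section $M=G/P$ is arbitrary. For an effective class $d=\sum d_i\alpha_i$ we put $|d|=\sum d_i$. Let $\C^\times$ act on $\PP^1$ with tangent weight $\hbar$ at $0$, and put $\Gamma=G\times\C^\times$.

\subsection{Graph spaces}
A \emph{type} is a pair $a=(I,d)$ of a finite set and an effective class. Types are added by disjoint union and sum. The graph space
\[
\cG_a=\Mbar_{0,I}(M\times\PP^1,(d,1))
\]
is a smooth irreducible Deligne--Mumford stack with projective coarse space. A \emph{tail} is a connected subcurve that does not contain the parametrized component and meets the rest of the curve in one node. It has a type.

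Let $QM_d$ be Drinfeld's quasimap space. Its points are maps $\PP^1\to M$ of degree $d-\gamma$, together with a defect divisor in $\Sym^\gamma\PP^1=\prod_i\Sym^{\gamma_i}\PP^1$. Replacing tails by defects gives a birational morphism \cite{Giv1}, \cite[Appendix]{FFKM}
\[
\varphi:\cG_a\to\cQ_a=QM_d\times(\PP^1)^I .
\]

Put $F_a=\Mbar_{0,I\cup\{\bullet\}}(M,d)$ and $\varepsilon_a=\hbar(\hbar-\psi_\bullet)$. In the unstable cases $d=0$, $|I|\le1$, put $F_a=M$ and $\varepsilon_a=\hbar^{|I|}$. Through $\ev_\bullet$, the ring $R_a=H_G^*(F_a)[\hbar]$ is a free $S$-module. It has the pairing
\[
\la v,w\ra=\ev_{\bullet*}(vw/\varepsilon_a)\in S_\loc .
\]
The $\C^\times$-fixed locus of $\cG_a$ is the union of the stacks $F_b\times_MF_c$ with $b+c=a$, where $b$ sits at $0$ and $c$ at $\infty$. Each of them is the preimage of a fixed component $M\subset\cQ_a$, and its normal bundle has Euler class $\varepsilon_b\bar\varepsilon_c$. Restriction gives
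\begin{equation}\label{locz}
\res:H_\Gamma^*(\cG_a)\to\bigoplus_{b+c=a}R_b\otimes_S\bar R_c,\qquad
\int_{\cG_a}\xi\xi'=\int_M\la\res\xi,\res\xi'\ra .
\end{equation}
The map $\res$ is injective, and is bijective after localization.

Let $\cG_a^\circ$ be the open substack with no marking and no tail at $\infty$. It retracts onto $F_a$, so its cohomology is pure. Hence
\begin{equation}\label{onto}
\text{the component }H_\Gamma^*(\cG_a)\to R_a\text{ of }\res\text{ is surjective.}
\end{equation}

\subsection{A splitting compatible with factorization}

\begin{lem}[Deligne \cite{Del3}]\label{Del}
Let $\cK$ be an object of a $\C$-linear triangulated category with a bounded $t$-structure. Suppose $\eta:\cK\to\cK[2]$ induces isomorphisms $\eta^k:\mathcal H^{-k}\to\mathcal H^k$ on cohomology objects. The induced operator $\eta_2$ on $\operatorname{gr}\cK=\bigoplus\mathcal H^k[-k]$ belongs to an $\mathfrak{sl}_2$-triple, with lowering operator $\Lambda$. There is a unique isomorphism $\cK\cong\operatorname{gr}\cK$, inducing the identity on cohomology, under which $\eta-\eta_2$ commutes with $\Lambda$.
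\end{lem}

\begin{proof}
Some splitting exists \cite{Del1}. The space $\operatorname{Hom}^*(\operatorname{gr}\cK,\operatorname{gr}\cK)$ is a locally finite $\mathfrak{sl}_2$-module, and $\eta=\eta_2+\eta_1+\cdots$ by weights. Changing the splitting by $1+g$, with $g$ of weight $-j<0$, changes $\eta_{2-j}$ by $\pm[\eta_2,g]$ and keeps the higher terms. A vector of weight $2-j$ is uniquely the sum of a vector killed by $\Lambda$ and a vector $[\eta_2,g]$, with $g$ unique. So $g$ is determined for $j=1,2,\dots$ in turn.
\end{proof}

By uniqueness, this splitting is compatible with smooth pullback and with Verdier duality. It is also compatible with external products, for the class $\eta\otimes1+1\otimes\eta$.

Let $D_b\subset\cG_a$ be the divisor of curves having a tail of type $b$. By Lemma \ref{ample}, the class
\begin{equation}\label{eta}
\eta=-\sum_{b=(J,\gamma)}(|J|+3|\gamma|-1)^2D_b
\end{equation}
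is $\varphi$-ample. Its coefficients do not depend on $a$.

Let $\cK_a=\varphi_*\C[\dim\cG_a]$, in the $\Gamma$-equivariant derived category. The coarse space of $\cG_a$ has quotient singularities, so the decomposition theorem and relative hard Lefschetz apply \cite{BBD}. We split $\cK_a$ by Lemma \ref{Del}, and then decompose each perverse cohomology sheaf by supports. This defines three operators on $\cK_a$.
\begin{itemize}
\item $p$ is the projector onto the summand with full support, which is $IC(\cQ_a)$.
\item $\delta$ acts on a summand by $|\gamma|$, where $\gamma$ is the degree of the defect at a general point of its support.
\item $\theta$ is defined as follows. The map $m_\gamma:\cQ_{(I,d-\gamma)}\times\Sym^\gamma\PP^1\to\cQ_a$ that adds a defect is finite, and is bijective over the locus of defect exactly $\gamma$. So a summand with general defect $\gamma$ is the direct image of a shifted intersection complex under $m_\gamma$. We let $\theta$ act on it by the equivariant divisor class on $\Sym^\gamma\PP^1$ whose value at $\gamma_0\cdot0+\gamma_\infty\cdot\infty$ is $\hbar|\gamma_0|$.
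\end{itemize}
These operators act on $H_\Gamma^*(\cG_a)$. They also act $S$-linearly on $R_a$, which is the cohomology of $\cK_a$ restricted to a fixed component. Put
\[
\LL_d=IH_\Gamma^*(QM_d)=pH_\Gamma^*(\cG_{(\varnothing,d)}),\qquad V_d=pR_{(\varnothing,d)} .
\]
Thus $V_d$ is the equivariant stalk of $IC(QM_d)$ at a constant map with defect $d\cdot0$. Since $IC(\cQ_a)=IC(QM_d)\boxtimes\C[|I|]$, we have canonical identifications
\[
pH_\Gamma^*(\cG_a)=\LL_d\otimes_{\C[\hbar]}H^*_{\C^\times}((\PP^1)^I),\qquad pR_a=V_d .
\]

\begin{prop}\label{split}
\begin{enumerate}
\item We have
\[
\res\circ p=(p\otimes p)\res,\qquad\res\circ\delta=(\delta\otimes1+1\otimes\delta)\res,\qquad\res\circ\theta=(\hbar\delta\otimes1)\res .
\]
On the image of $p$, the map $\res$ is the product of $\res:\LL_d\to\bigoplus V_{d_0}\otimes_S\bar V_{d_\infty}$ and restriction to the fixed points of $(\PP^1)^I$.
\item $p$ is self-adjoint and fixes $1$. The pairing on $pR_a$ is $\hbar^{-|I|}$ times the pairing on $V_d$.
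\item If $d=0$, then $\delta=0$. If $|I|\le1$, then $p$ is the eigenprojector onto $\ker\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $m\in M$ be the base point, $L$ a Levi subgroup of $P$, and $N$ the unipotent radical of the opposite parabolic. The restriction of $\cK_a$ to a fixed component is computed by its $L\times\C^\times$-equivariant stalk at the quasimap with constant value $m$.

Let $Z_a$ stand for either $\cG_a$ or $\cQ_a$. Let $Z'_a$ be the quotient by $N$ of the open part where the parametrized line meets the big cell $Nm\cong N$. The markings, and the zeros of the Pl\"ucker coordinates that define the big cell, give a map
\[
Z'_a\to X_a=(\PP^1)^I\times\Sym^d\PP^1 .
\]
Every $N$-torsor on $\PP^1$ is trivial, with automorphism group $N$. So $Z'_a$ classifies $N$-torsors on $\PP^1$ together with a stable map, or a quasimap, to the associated $M$-bundle that lies generically in the big cell. Away from the support of its image in $X_a$, the curve is $\PP^1$ and the map trivializes the torsor. Objects with disjoint supports can therefore be glued. For $b+c=a$ this gives
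\[
(Z'_b\times Z'_c)_{\rm disj}\cong Z'_a\times_{X_a}(X_b\times X_c)_{\rm disj},
\]
compatibly with $\varphi$ and with $L\times\C^\times$. For quasimaps this is the usual factorization \cite{BFGM}.

The map $(X_b\times X_c)_{\rm disj}\to X_a$ is \'etale. Under it $\cK_a$ becomes $\cK_b\boxtimes\cK_c$. By \eqref{eta}, $\eta$ becomes $\eta\otimes1+1\otimes\eta$. So the splitting becomes the product splitting. Full support is multiplicative and the general defect is additive, which gives the formulas for $p$ and $\delta$. The identifications of the full support summands are compatible, since they agree on a dense open set.

Near the fixed point, $m_\gamma$ has one branch for each possible decomposition $\gamma=\gamma_0+\gamma_\infty$. This branch carries the summands whose general defects in the two factors are $\gamma_0$ and $\gamma_\infty$. On their stalks $\theta$ acts by $\hbar|\gamma_0|$, as claimed.

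(2) The splitting is self-dual, and summands with different supports are orthogonal. So $p$ is self-adjoint on $H_\Gamma^*(\cG_a)$. The induced pairing is that of $IC(\cQ_a)$, which is a product pairing. The statements on $R_a$ follow from (1) and \eqref{locz}. Finally, $p1=1$ because $H^0(\cG_a)=IH^0(\cQ_a)$.

(3) For $d=0$ there are no defects. For $|I|\le1$, the map $\varphi$ is an isomorphism over the locus without defect.
\end{proof}

\subsection{The refined $J$-function}
Let $\pi:Y\to M$ be $K$-equivariant. Define $\cG_{I,\beta}(Y)$, its open part $\cG^\circ_{I,\beta}(Y)$ and $F_{I,\beta}(Y)$ as above, with $Y$ in place of $M$. Put $a=(I,\pi_*\beta)$.

For classes $y_i\in H_K^*(Y)$, $i\in I$, consider $\prod\ev_i^*y_i\cap[\cG_{I,\beta}(Y)]^{\vir}$. Its pushforward to $\cG_a$ is a class
\[
C_{I,\beta}(y_I)\in H^*_{K\times\C^\times}(\cG_a).
\]
We also push it forward along the map $\cG^\circ_{I,\beta}(Y)\to Y\times_M\cG_a^\circ$, whose first component is the value at $\infty$. This map is proper on fixed loci, so the pushforward is defined by localization. By Leray--Hirsch it is a class
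\[
c_{I,\beta}(y_I)\in(H_K^*(Y)\otimes_{S_0}R_a)_\loc .
\]
Virtual localization \cite{GP} gives
\begin{equation}\label{cformula}
\frac{c_{I,\beta}(y_I)}{\varepsilon_a}=(\ev_\bullet,\pi)_*\frac{\prod\ev_i^*y_i\cap[F_{I,\beta}(Y)]^{\vir}}{\varepsilon},
\end{equation}
where $\varepsilon$ is defined for $Y$ as $\varepsilon_a$ is for $M$. Write $\{w,w'\}=\pi_*(w\otimes\bar w')$, where we multiply the factors in $H_K^*(Y)$ and push forward to $M$. The fixed loci of $\cG_{I,\beta}(Y)$ are fibre products over $Y$, so localization also gives
\begin{equation}\label{Cformula}
\res C_{I,\beta}(y_I)=\sum\{c_{I_0,\beta_0}(y_{I_0}),\,c_{I_\infty,\beta_\infty}(y_{I_\infty})\},
\end{equation}
summed over $I=I_0\sqcup I_\infty$ and $\beta=\beta_0+\beta_\infty$.

\begin{df}
The refined $J$-function is
\[
\sJ_Y=\sum_{n,\beta}\frac{Q^\beta}{n!\,\hbar^n}\;p\,c_{n,\beta}(t,\dots,t).
\]
\end{df}

We have $\sS_Y(y)\equiv y\otimes1_0$ modulo $(Q,t)$. Define $\Wh(v)=\la v,1_d\ra$ for $v\in V_d$. By Proposition \ref{split}(2) and \eqref{cformula},
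\begin{equation}\label{WhJ}
\Wh(\sJ_Y)=J_Y .
\end{equation}
Put $\LL=\bigoplus_d\LL_d$ and $\LL_K=H_K\otimes_{H_G}\LL$. We identify these modules with their images under $\res$.

\begin{lem}\label{poly}
Let $\mathcal D$ be a monomial in the operators $\hbar\partial_{y'}$ and $\nabla_D$. Then $\{\mathcal D\sJ_Y,\sS_Y(y)\}\in\LL_K[[Q,t]]$ for all $y$.
\end{lem}

\begin{proof}
Let $\mathcal D=\prod_{j=1}^k\hbar\partial_{y_j}$. Take $p\,C_{I,\beta}(t,\dots,t,y_1,\dots,y_k,y)$ and integrate it over $(\PP^1)^I$ against a product of classes. We use the class $1$ for the markings carrying $t$, the class $[0]$ for those carrying a $y_j$, and the class $[\infty]$ for the last one. The result lies in $\LL_K$.

In the localization formula on $(\PP^1)^I$, a marking at $0$ has weight $1/\hbar$, $1$ or $0$ in these three cases. A marking at $\infty$ has weight $-1/\hbar$, $0$ or $1$. Multiply by $Q^\beta/n!$, where $n$ is the number of insertions $t$, and sum. By \eqref{Cformula} and Proposition \ref{split}(1), the sum is $\{\mathcal D\sJ_Y,\sS_Y(y)\}$.

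For each factor $\nabla_D$, multiply the virtual class by the pushforward of $\ev^*D\cdot[0]$ from the universal curve. This class restricts to $D+\hbar\la D,\beta_0\ra$ on the fixed loci.
\end{proof}

\section{Construction of the mirror 3d branes}\label{s3}

Now let $M=G/B$.

\subsection{The action of the dual Lie algebra}\label{s3.1}
We grade $V_d$ by cohomological degree minus $2|d|$, so that the pairing has degree zero. We use the computation of the stalks of $IC(QM_d)$ in \cite[\S3]{FFKM}. It says that $V_d$ has an $S$-basis indexed by the partitions of $d$ into positive roots of $\cg$, where a partition with $k$ parts has degree $-2k$. Let
\[
\Delta_d=\{v\in V_{d,\loc}:\la v,V_d\ra\subset S\},\qquad\Delta=\bigoplus_d\Delta_d .
\]
The dual basis of $\Delta_d$ has degrees $2k$.

By \eqref{onto}, each $w\in V_d$ is the $(d,0)$-component of some $\xi'\in\LL_d$. Suppose that $\xi\in(\LL_K)_d$ has only a $(d,0)$-component, say $v$. Pairing $\xi$ with $\xi'$ gives
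\begin{equation}\label{extremal}
\int_M\la v,w\ra\in H_K[\hbar]\qquad\text{for all }w\in V_d .
\end{equation}
For $K=G$, Poincar\'e duality on $M$ turns this into $v\in\Delta_d$.

Call an $S$-linear operator $x$ on $V_\loc$ \emph{admissible} if $x\otimes1$ preserves $\LL$. It has \emph{weight} $\mu$ if it maps each $V_{d,\loc}$ to $V_{d+\mu,\loc}$. We only consider sums of operators that have a weight.

\begin{lem}\label{adm}
\begin{enumerate}
\item Admissible operators form an algebra that is closed under adjoints and preserves $V$ and $\Delta$.
\item An admissible operator of degree $2$ and weight $\mu$ that kills $V_0$ and $V_{-\mu}$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pairing on $\LL_d$ is perfect over $H_G[\hbar]$, so adjoints are admissible. If $\xi\in\LL_d$ lifts $v\in V_d$, then $xv$ is a component of $(x\otimes1)\xi$. Hence $x$ preserves $V$. Its adjoint does too, so $x$ preserves $\Delta$.

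(2) Otherwise choose $d$ minimal with $xV_d\neq0$. Then $d\ne0$ and $d+\mu\neq0$. Let $v$ be a basis vector of $V_d$, with lift $\xi$. By minimality, $xv$ is the only component of $(x\otimes1)\xi$. So $xv\in\Delta_{d+\mu}$ by \eqref{extremal}. But $xv$ has degree at most $0$, while $\Delta_{d+\mu}$ lies in degrees at least $2$. Hence $xv=0$ for all such $v$, a contradiction.
\end{proof}

Let $\rho$ be the half sum of the positive roots of $\cg$. For $\lambda\in\ch$, let $\hat\lambda$ act on $V_d$ by $\lambda+\hbar\la\lambda,d+\rho\ra$. If $\lambda$ is a fundamental weight of $G$, then $\hat\lambda\otimes1$ is a constant plus multiplication by the corresponding hyperplane class of $QM_d$. So every $\hat\lambda$ is admissible.

Let $u$ forget the marking of $\cG_{(\{1\},d)}$. Let $b_i:\cG_{(\{1\},d)}\to\cG_{(\varnothing,d+\alpha_i)}$ attach, at the marking, the unique line of class $\alpha_i$ through its image. We use the same letters for the maps between the stacks $F_a$. Define
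\[
e_i(v)=\hbar\,p\Big(\varepsilon_{(\varnothing,d+\alpha_i)}\,b_{i*}\big(u^*v/\varepsilon_{(\{1\},d)}\big)\Big),\qquad f_i=-e_i^\dagger .
\]

\begin{prop}\label{action}
The operators $e_i,f_i,\hat\lambda$ extend to an action of $U$ on $V_\loc$ by admissible operators, and $\la xv,w\ra=\la v,\sigma(x)w\ra$. The map $U^+\otimes S_0\to\Delta$, $x\otimes s\mapsto sx1_0$, is bijective. Moreover $\Wh(xv)=\chi(x)\Wh(v)$ for $x\in\cn$.
\end{prop}

\begin{proof}
For $\zeta\in H^*_{\C^\times}(\PP^1)$, pulled back at the marking, consider the operator $E_i(\zeta)=p\,b_{i*}(\zeta\cdot u^*(-))$ on $\LL$. On a fixed locus the marking lies at $0$ or at $\infty$, and $u$ and $b_i$ affect only the corresponding factor. Localization and Proposition \ref{split}(1) give
\[
E_i([0])=e_i\otimes1,\qquad E_i(1)=(e_i\otimes1-1\otimes\bar e_i)/\hbar .
\]
So $e_i$ and $f_i$ are admissible of degree $2$. If $x$ is admissible, then so is $(e_ix-xe_i)/\hbar$, because its action on $\LL$ is the commutator of $E_i(1)$ with $x\otimes1$. Taking adjoints gives the same statement for $f_i$.

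We have $F_{(\varnothing,\alpha_i)}=M$, with $\psi_\bullet=-h_i$. Hence $e_i1_0=\hbar(\hbar+h_i)1_{\alpha_i}$ and $\la e_i1_0,e_i1_0\ra=\hbar(\hbar+h_i)$. The operator
\[
(e_if_j-f_je_i)/\hbar-\delta_{ij}\hat h_i
\]
is admissible, of degree $2$ and weight $\alpha_i-\alpha_j$. For $i=j$ it kills $V_0$, by the computation just made. For $i\neq j$ it kills $V_0$ because $V_{\pm(\alpha_i-\alpha_j)}=0$. By Lemma \ref{adm}(2) it vanishes. The commutation relations with $\hat\lambda$ are clear.

Now work over the fraction field of $S$. The vector $1_0$ generates a lowest weight module for these relations, with generic lowest weight. Its simple quotient is the Verma module of $\cg$, whose weight spaces have the same dimensions as the $V_d$. So $V$ becomes this Verma module, and the Serre relations hold. Root vectors are iterated commutators divided by powers of $\hbar$, so all of $U$ acts by admissible operators.

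By Lemma \ref{adm}(1), $U^+\otimes S_0$ maps into $\Delta$. This map is injective and preserves degrees. Both sides have the same graded dimension in each weight, so it is bijective.

Finally, the string equation gives $\la e_iv,1\ra=\hbar\la u^*v,1\ra=\la v,1\ra$. This is the assertion on $\Wh$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
By Proposition \ref{action}, $\mathcal V_Y=(U^+\otimes H_K^*(Y))_\loc[[Q,t]]$. The map $\Phi$ extends to an endomorphism of this space which is the identity modulo $(Q,t)$. So it is an automorphism. Define
\[
\cM'=\{w\in\mathcal V_Y:\ \{w,\sS_Y(y)\}\in\LL_K[[Q,t]]\text{ for all }y\}.
\]
This module is stable under $U$, because $U$ acts by admissible operators. It contains every $\mathcal D\sJ_Y$, by Lemma \ref{poly}. In particular $\cM_Y\subset\cM'$.

We claim that $\cM'=\cM_Y$. Let $\Phi(w)\in\cM'$. Expand the coefficients of $w$ at $\hbar=\infty$ in a Poincar\'e--Birkhoff--Witt basis. After subtracting the polynomial part, we may assume that only negative powers of $\hbar$ occur. We must then show that $w=0$.

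Order the monomials in $(Q,t)$ by degree, using an ample class for $Q$. Suppose $w_0$ is a nonzero coefficient of $w$ of lowest degree. The same coefficient of $\{\Phi(w),\sS_Y(y)\}$ is $\pi_*(w_0y)\otimes1_0$. It lies in $\LL_K$ and has only components of the form $(d,0)$. By \eqref{extremal},
\[
\int_Y\la w_0,v\ra\,y\in H_K[\hbar]\qquad\text{for all }v\in V,\ y\in H_K^*(Y).
\]
Poincar\'e duality on $Y$ now gives $w_0\in H_K^*(Y)\otimes_{S_0}\Delta=U^+\otimes H_K^*(Y)$. So $w_0$ is polynomial in $\hbar$, a contradiction.

This proves (1), and stability under $U$. The operators $\hbar\partial_y$ and $\nabla_D$ commute with $U$, satisfy the Leibniz rule, and send each $\sS_Y(y')$ into $\cM'$. This proves (2).

By \eqref{WhJ} and Proposition \ref{action}, $\Wh$ sends $u\,\sS_Y(y)$ to $\chi(u)\,\hbar\partial_yJ_Y$. The series $\hbar\partial_yJ_Y$, for $y$ in a basis, form a basis of $\QDM(Y)$. So $\Wh$ induces the isomorphism in (3). \qed

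\section{K\"ahler and equivariant parameters}\label{s4}

The K\"ahler parameters of $X$ form the space $H^2(M)=\ch$, which is also the space of equivariant parameters of $X^!$. The equivariant parameters of $X$, modulo the Weyl group, form $\operatorname{Spec}H_G$. This is the base of the adjoint quotient of $\cg^*$, which deforms the nilpotent cone. The action on $\Delta$ identifies the centre of $U$ with $H_G[\hbar]\subset S$; this is the Harish-Chandra isomorphism.

For $\lambda\in\ch$, adding $\pi^*\lambda$ to the complexified K\"ahler class of $Y$ replaces $Q^\beta$ by $e^{-\la\lambda,\pi_*\beta\ra}Q^\beta$. Let $\cM_{Y,\lambda}$ be the mirror brane obtained after this substitution.

\begin{thm}\label{C}
\begin{enumerate}
\item There is an isomorphism $\cM_Y\to\cM_{Y,\lambda}$ which intertwines $x\in U$ with $\operatorname{Ad}(e^{-\lambda})x$.
\item The centre of $U$ acts on $\cM_Y$ through the restriction $H_G[\hbar]\to H_K[\hbar]$.
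\end{enumerate}
\end{thm}

\begin{proof}
The coefficient of $Q^\beta$ in $\sJ_Y$ has weight $\pi_*\beta$. So the substitution has the same effect on $\sS_Y(y)$ as the operator which multiplies $V_d$ by $e^{-\la\lambda,d\ra}$. This operator conjugates $x$ to $\operatorname{Ad}(e^{-\lambda})x$, which proves (1). For (2), note that $H_G\subset S_0$ acts on $H_K^*(Y)$ through $H_K$.
\end{proof}

\begin{cor}\label{Lag}
Let $K$ be trivial, and let $\mathcal N\subset\cg^*$ be the nilpotent cone. Then $\cM_Y/\hbar\cM_Y$ is the ring of functions on a subscheme
\[
C_Y^!\subset\mathcal N\times T^*H^*(Y),
\]
formal in $Q$ and $t$. Its ideal is closed under the Poisson bracket. It is finite and flat of degree $\dim H^*(Y)$ over $\cn^*\times H^*(Y)$, and so has half the ambient dimension. Its fibre over $\chi\in\cn^*$ is the spectrum of the big quantum cohomology of $Y$.
\end{cor}

\begin{proof}
By Theorem \ref{A}, $\cM_Y$ is generated by $\sJ_Y$ under $U$ and the $\hbar\partial_y$. Its classical limit is therefore a quotient ring, and it is supported on $\mathcal N$ by Theorem \ref{C}(2). As $\cM_Y$ has no $\hbar$-torsion, the ideal is the reduction of the annihilator of $\sJ_Y$. This is a left ideal, closed under commutators divided by $\hbar$. The remaining claims are Theorem \ref{A}(1) and (3) at $\hbar=0$.
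\end{proof}

\section{Intersections of 3d branes}\label{s5}

Let $M=G/P$, let $K$ be trivial, and let $W=Y_1\times_MY_2$ be transverse. The invariants of $W$ come from the pairing on all of $R_a$, whereas $\la\sJ_{Y_1},\sJ_{Y_2}\ra$ uses only the summand $V_d$. We interpolate between the two with the operator $s^\delta$, and show that varying $s$ amounts to a change of variables.

\begin{lem}\label{nondeg}
The Poincar\'e pairing is nondegenerate on $H_\amb$.
\end{lem}

\begin{proof}
Let $\mathcal W=\{(g,y_1,y_2):\pi_1(y_1)=g\pi_2(y_2)\}$. It is smooth, and projective over $G$ with fibre $W$ at $1$. It is also a bundle over $Y_1\times Y_2$ with fibre $P$ and connected structure group. For $q>0$, the weights of $H^q(P)$ exceed $q$. By the Leray spectral sequence, the weight $k$ part of $H^k(\mathcal W)$ comes from $Y_1\times Y_2$. So $H_\amb$ is the image of $H^*(\mathcal W)$.

By the global invariant cycle theorem, this image consists of the monodromy invariants over the open subset of $G$ where the family is smooth \cite[\S4]{Del2}. The monodromy is semisimple \cite[\S4]{Del2} and preserves the pairing. So the pairing is nondegenerate on the invariants.
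\end{proof}

\subsection{Proof of Theorem \ref{P}}
Let $t$ now be a formal point of $H^*(Y_1)\otimes H^*(Y_2)$. Define
\[
\sI(s,t)=\sum_{n,\beta_1,\beta_2}\frac{Q^{\beta_1}Q^{\beta_2}}{n!}\big\la s^\delta c^{Y_1}_{n,\beta_1},\,c^{Y_2}_{n,\beta_2}\big\ra(t,\dots,t)\ \in\ H_\amb[s,\hbar^{\pm1}][[Q,t]].
\]
The sum is over $\pi_{1*}\beta_1=\pi_{2*}\beta_2$. An insertion $y\otimes y'$ places $y$ in the first class and $y'$ in the second, at the same marking. Modulo $Q$ we have $\sI=e^{t/\hbar}$, for every $s$.

\subsubsection*{Step 1: the two ends}
By Lemma \ref{product} and \eqref{cformula},
\begin{equation}\label{s=1}
\sI(1,t)=J_W(t).
\end{equation}
By Proposition \ref{split}(2) and (3),
\begin{equation}\label{s=0}
\sI(0,0)=\la\sJ_{Y_1},\sJ_{Y_2}\ra,\qquad\hbar\partial_{y\otimes y'}\sI(0,0)=\la\sS_{Y_1}(y),\sS_{Y_2}(y')\ra .
\end{equation}

\subsubsection*{Step 2: polynomiality}
Let $\mathcal D$ be a monomial in the operators $\hbar\partial_z$, for $z\in H^*(Y_1)\otimes H^*(Y_2)$, multiplied by $(\hbar s\partial_s)^k$ with $k\in\{0,1\}$. We claim that
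\begin{equation}\label{poly2}
\int_W\mathcal D\sI\cdot\overline{\hbar\partial_{z'}\sI}\ \in\ \C[s,\hbar][[Q,t]]\qquad\text{for all }z'.
\end{equation}
Consider the integrals
\[
\int_{\cG_a}\big(\theta^ks^\delta C^{Y_1}_{I,\beta_1}\big)\cdot C^{Y_2}_{I,\beta_2}\cdot\prod_{i\in I}\zeta_i ,
\]
with the insertions and the classes $\zeta_i\in\{1,[0],[\infty]\}$ chosen as in Lemma \ref{poly}. They are polynomial in $s$ and $\hbar$.

We evaluate them by \eqref{locz} and \eqref{Cformula}. By Proposition \ref{split}(1), the operator $\theta^ks^\delta$ becomes $(\hbar s\partial_s)^ks^\delta\otimes s^\delta$. By transversality, $\int_M\pi_{1*}y\cdot\pi_{2*}y'=\int_Wyy'$. So each term is the integral over $W$ of a pairing at $0$ times a pairing at $\infty$. The generating series of these terms is the left side of \eqref{poly2}.

\subsubsection*{Step 3: a family of lattices}
Choose a graded subspace $A\subset H^*(Y_1)\otimes H^*(Y_2)$ that maps isomorphically onto $H_\amb$. From now on we restrict $t$ to $A$, after taking derivatives. Let $\mathcal S(s,t)$ be the matrix $z\mapsto\hbar\partial_z\sI$ on $A\cong H_\amb$. It is the identity modulo $(Q,t)$. Let $T$ be the span of its columns over $\C[s,\hbar][[Q,t]]$.

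By \eqref{poly2} and Lemma \ref{nondeg}, the Gram matrix between $\mathcal S$ and $\bar{\mathcal S}$ is polynomial in $\hbar$ and has a polynomial inverse. So a series lies in $T$ exactly when its pairings with the columns of $\bar{\mathcal S}$ are polynomial. In particular $T$ contains every $\mathcal D\sI$.

The coordinates of a series in the basis $\mathcal S$ are polynomial in $\hbar$ if they become so after multiplication by $s$. Hence $\hbar\partial_s\sI\in T$, and $T$ is stable under $\hbar\partial_s$ and under $\hbar\partial_z$ for $z\in A$.

\subsubsection*{Step 4: the mirror map}
Write $\hbar\partial_s\sI\equiv\sum_jb^j\,\hbar\partial_j\sI$ modulo $\hbar T$, where the $\partial_j$ are the coordinate vector fields on $A$ and $b^j\in\C[s][[Q,t]]$. We have $b^j\equiv0$ mod $Q$. The even vector field
\[
\nu=\partial_s-\sum_jb^j\partial_j
\]
satisfies $\nu\sI\in T$. Therefore
\[
\nu(\hbar\partial_l\sI)=\hbar\partial_l(\nu\sI)+\sum_j(\partial_lb^j)\,\hbar\partial_j\sI\ \in\ T .
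\]
That is, $\nu\mathcal S=\mathcal S\mathcal B$ for a matrix $\mathcal B$ that is polynomial in $\hbar$ and vanishes modulo $Q$.

Solve the equations
\[
\frac{d\tau}{ds}=-b(s,\tau),\quad\tau(0)=0,\qquad\frac{d\mathcal R}{ds}=\mathcal R\,\mathcal B(s,\tau(s)),\quad\mathcal R(0)=1
\]
order by order in $Q$. The coefficients of $\tau$ are polynomial in $s$, and those of $\mathcal R$ are polynomial in $s$ and $\hbar$. Also $\tau\equiv0$ and $\mathcal R\equiv1$ mod $Q$. We obtain $\mathcal S(s,\tau(s))=\mathcal S(0,0)\mathcal R(s)$. So the lattice $T$ at $(0,0)$ equals the lattice $T$ at $(1,\tau(1))$.

By \eqref{s=1}, the latter lattice is $\QDM_\amb(W)_{\tau(1)}$. By \eqref{s=0} and Step 3, the former is spanned by the series $\la\sS_{Y_1}(y),\sS_{Y_2}(y')\ra$, and it contains $\la\sJ_{Y_1},\sJ_{Y_2}\ra$. This proves the theorem, with $\tau=\tau(1)$. \qed

\subsection{Proof of Theorem \ref{B}}
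By Proposition \ref{action}, the pairing factors through $\cM_{Y_1}\widehat\otimes_U\cM_{Y_2}$. It visibly commutes with the operators $\nabla_D$.

Modulo $Q$, the module $\cM_{Y_i}$ is $H^*(Y_i)\otimes_{S_0}\Delta$. This is the module induced from $H^*(Y_i)[\hbar]$ over the negative Borel subalgebra. By the Poincar\'e--Birkhoff--Witt theorem, the tensor product modulo $Q$ is
\[
\big(H^*(Y_1)\otimes_{H^*(M)}H^*(Y_2)\big)[\hbar].
\]
By completeness, the tensor product is generated over $\C[\hbar][[Q]]$ by lifts of a basis of $H^*(Y_1)\otimes_{H^*(M)}H^*(Y_2)$. We take lifts of the form $\sS_{Y_1}(y)\otimes\sS_{Y_2}(y')$. By Theorem \ref{P}, the image of the pairing is $\QDM_\amb(W)_\tau$.

Modulo $Q$, these generators map to the classes $yy'|_W$. If those classes are linearly independent, the map is injective.

Finally, let $\pi_1$ be smooth. Its Leray spectral sequence degenerates \cite{Del1}, and $M$ is simply connected. The Leray--Hirsch theorem then gives $H^*(Y_1)\otimes_{H^*(M)}H^*(Y_2)\cong H^*(W)$. \qed

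\appendix
\section{Two facts on stable maps}

\begin{lem}\label{ample}
The class \eqref{eta} is $\varphi$-ample.
\end{lem}

\begin{proof}
Let $u$ be the universal curve over $\Mbar_{0,n}(\PP^r,d)$, with $r\geq2$ and $d>0$, and let $h$ be the hyperplane class. Put $\ell=c_1(\omega(\sum x_i))+3h$ and $\kappa=u_*\ell^2$. Cornalba \cite{Cor} showed that $\kappa$ is ample. We include a proof in genus zero.

The coarse space is projective \cite{FP}. Its rational Picard group is spanned by the boundary divisors, the classes $\ev_i^*h$, and $u_*h^2$ \cite{Pan}. It suffices to bound the degrees of these classes on every complete curve by a fixed multiple of $\deg\kappa$, because then $\kappa$ minus a small ample class is nef.

On a boundary stratum, $\kappa$ is the sum of the classes $\kappa$ of the vertices, and the generators are combinations of the generators of the vertices. The evaluation class of a contracted vertex equals that of a neighbour. So we may consider a family over a curve with smooth general fibre.

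After base change and resolution, the markings and three general hyperplanes give $N\ge3$ sections $s_i$, with $\ell=\omega+\sum s_i$. Put $\Sigma=\sum_{i<j}s_i\cdot s_j\ge0$. Each node divides the sections into $k$ and $N-k$, and $2\le k\le N-2$ by stability. Now $-\omega^2$ is the number of nodes, $\omega\cdot s_i=-s_i^2$, and $-(s_i-s_j)^2$ is the number of nodes separating $s_i$ from $s_j$. These give
\[
(N-1)\deg\kappa=\sum_{\rm nodes}(k-1)(N-k-1)+2(N-2)\Sigma .
\]
The right side bounds the number of nodes and $\Sigma$, and hence the degrees of the generators.

Now embed $M\times\PP^1$ by the product of the minimal ample line bundles. Let $E_b$ be the divisor in the universal curve over $\cG_a$ swept out by the tails of type $b=(J,\gamma)$. Compare $\omega$, the markings and the Pl\"ucker line bundles with their counterparts on $\cQ_a\times\PP^1$. This gives
\[
\ell=\ell'-\sum_b(|J|+3|\gamma|-1)E_b ,
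\]
with $\ell'$ pulled back from $\cQ_a\times\PP^1$. We have $u_*E_b=0$, $u_*E_b^2=-D_b$, and $u_*(E_bE_{b'})=0$ for $b\ne b'$. So $\kappa-\eta$ is pulled back from $\cQ_a$.
\end{proof}

\begin{lem}\label{product}
Let $W=Y_1\times_MY_2$ be transverse, and let $a=(I,d)$ with $\pi_{1*}\beta_1=\pi_{2*}\beta_2=d$. In $(H^*(W)\otimes_{S_0}R_a)_\loc$ we have
\[
\sum_{\beta\mapsto(\beta_1,\beta_2)}c^W_{I,\beta}(y_Iy'_I)=c^{Y_1}_{I,\beta_1}(y_I)\;c^{Y_2}_{I,\beta_2}(y'_I).
\]
\end{lem}

\begin{proof}
We run the argument of \cite[Theorem 1]{Beh} over $\cG_a$, equivariantly for $\C^\times$. Let $\mathfrak M$ be the stack of $I$-marked prestable genus zero maps to $M\times\PP^1$ of class $(d,1)$. By convexity it is smooth over the stack of prestable curves. Let $\mathfrak D$ classify a point $C$ of $\mathfrak M$ with two contractions $C\to C_1$ and $C\to C_2$ to points of $\mathfrak M$, such that each component survives in $C_1$ or in $C_2$. Then
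\begin{itemize}
\item the stabilization map $\mathfrak M\to\cG_a$ is flat;
\item the map $\mathfrak D\to\mathfrak M$ that remembers $C$ is \'etale;
\item the map $\mathfrak D\to\mathfrak M\times_{\cG_a}\mathfrak M$ is proper and birational.
\end{itemize}
With $\Mbar_{0,n}$ in place of $\cG_a$, these facts are in \cite[Proposition 3 and Lemma 4]{Beh}. They are local on the targets. They reduce to that case once we mark the intersections with general hyperplanes that avoid the nodes and the contracted components.

The stack $\coprod_\beta\cG_{I,\beta}(W)$ is the pullback of $\cG_{I,\beta_1}(Y_1)\times\cG_{I,\beta_2}(Y_2)$ along $\mathfrak D\to\mathfrak M\times\mathfrak M$. The virtual class of $\cG_{I,\beta_i}(Y_i)$ is defined by the obstruction theory relative to $\mathfrak M$ given by the cohomology of $T_{Y_i/M}=[T_{Y_i}\to\pi_i^*T_M]$ on the curve. This theory is perfect, by convexity of $M$.

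By transversality, $T_{W/M}$ is the direct sum of the pullbacks of $T_{Y_1/M}$ and $T_{Y_2/M}$. Contracting rational components does not change the cohomology of a pulled back complex. So the virtual class for $W$ is the Gysin pullback of the product of the virtual classes along $\mathfrak D\to\mathfrak M\times\mathfrak M$. By the first and third facts, its pushforward to $\cG_{I,\beta_1}(Y_1)\times_{\cG_a}\cG_{I,\beta_2}(Y_2)$ is the Gysin pullback of that product along the diagonal of $\cG_a$.

The curve $C$ has no marking or tail at $\infty$ exactly when $C_1$ and $C_2$ have none. So this identity restricts to the open parts $\cG^\circ$. Insert the classes $y_iy'_i$ and push forward, by localization, to
\[
W\times_M\cG_a^\circ=(Y_1\times_M\cG_a^\circ)\times_{\cG_a^\circ}(Y_2\times_M\cG_a^\circ).
\]
This fibre product is transverse, so the Gysin pullback becomes the cup product.
\end{proof}

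\end{document}
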